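\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Pretty good quantum state transfer in almost all graphs via potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Known methods for inducing pretty good state transfer by a potential start from a graph that already has a pair of cospectral nodes. We show that the potential can create the cospectrality itself, with no change to the graph or to its couplings. In almost every graph, some potential induces pretty good state transfer between two given nodes if and only if they have the same degree. In a graph of bounded degree and diameter $D$, some potential does so whenever the graph looks like a regular tree of degree at least three within distance $C\log D$ of the two nodes. The rest of the graph is arbitrary, and the order $\log D$ is optimal. This covers all pairs of nodes in regular expanders of large girth, and almost all pairs in random regular graphs.
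\end{abstract}

\section{Introduction}

A network of coupled spins can carry a quantum state from one node to another under a fixed Hamiltonian, as proposed by Bose~\cite{Bose}. With engineered coupling strengths the transfer can be made perfect over any distance~\cite{CDEL}. Uniform couplings are much more restrictive. Only finitely many connected graphs of a given maximum degree have perfect state transfer~\cite{Godsil}, and no magnetic field produces it between the ends of a uniform chain with four or more nodes~\cite{KLYpst}. This has drawn attention to \emph{pretty good} state transfer~\cite{GKSS,VZ}, in which the fidelity only has to come arbitrarily close to one.

We work with uniform $XX$ couplings along the edges of a finite simple connected graph $G$ with adjacency matrix $A$. A magnetic field is described by a \emph{potential} $Q:V(G)\to\R$, viewed as a diagonal matrix, and a single excitation evolves under $H=A+Q$.

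\begin{definition}
The potential $Q$ \emph{induces pretty good state transfer} (PGST) between distinct nodes $u$ and $v$ if $\sup_{t>0}|\exp(itH)_{u,v}|=1$.
\end{definition}

The basic question is for which $G,u,v$ such a potential exists. Kempton, Lippner and Yau~\cite{KLYinv} found one for many graphs with an involution, and strongly regular graphs with a perturbed edge were treated in~\cite{GGKLM}. Eisenberg, Kempton and Lippner~\cite{EKL} replaced symmetry by the assumption that $u$ and $v$ are \emph{cospectral} in $G$, and obtained PGST after gluing a path to the graph. Later work tunes networks that have a cospectral pair~\cite{Rontgen}, or uses weighted rooted products~\cite{BKLSTW,BTT}. In each case cospectrality is supplied by the structure of the network. Large potentials at $u$ and $v$ alone give high fidelity under a weaker assumption, namely that the numbers of closed walks at $u$ and $v$ agree up to length $\operatorname{dist}(u,v)$~\cite{LLY,LS}. There, however, the potential depends on the permitted error, so this is not PGST.

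We treat graphs with no such structure. One obstruction is immediate. PGST forces $u$ and $v$ to be cospectral for $H$, and comparing the diagonal entries of $H$ and $H^2$ gives $Q(u)=Q(v)$ and $\deg u=\deg v$. For a typical graph there is no other obstruction.

\begin{theorem}\label{thm:dense}
Fix $0<p<1$. With probability tending to one, the random graph $G(n,p)$ has the following property: for every pair of distinct nodes $u,v$, some potential induces PGST between $u$ and $v$ if and only if $\deg u=\deg v$.
\end{theorem}

Every graph with at least two nodes has two nodes of equal degree, so almost every graph admits PGST under some potential. These graphs have diameter two. Our main result concerns sparse networks and long distances. Call the pair $u,v$ \emph{$\rho$-tree-like} if the nodes within distance $\rho$ of $\{u,v\}$ induce a forest and all have the same degree $k\ge3$ in $G$.

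\begin{theorem}\label{thm:main}
For every $\Delta$ there is a constant $C$ with the following property. Let $G$ be a connected graph with maximum degree at most $\Delta$ and diameter $D\ge2$. If the pair $u,v$ is $\lceil C\log D\rceil$-tree-like, then some potential induces PGST between $u$ and $v$.
\end{theorem}

The radius is optimal up to the value of $C$; see Example~\ref{ex:sharp}.

\begin{corollary}\label{cor:regular}
Fix $k\ge3$.
\begin{enumerate}
\item There is a constant $C'$ such that in every connected $k$-regular graph of diameter $D\ge2$ and girth at least $C'\log D$, every pair of nodes admits a potential inducing PGST between them.
\item With probability tending to one, a uniformly random $k$-regular graph on $n$ nodes has a set of at most $(\log n)^{O(1)}$ nodes outside which every pair admits such a potential.
\end{enumerate}
\end{corollary}

Thus one uniformly coupled cubic network can route a state between any two of its nodes by a choice of static field.

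Cospectrality imposes about as many polynomial equations as there are values of the potential, and we need an exact real solution. We prescribe a short list of widely spaced eigenvalues, and choose the potential so that the neighborhood of $\{u,v\}$ sees only these. Perturbing from a widely spaced diagonal is a classical approach to additive inverse eigenvalue problems~\cite{Hadeler,Friedland}. In Section~\ref{sec:perturb} we carry it out layer by layer, whatever the graph looks like far from $u$ and $v$. What remains is a square system of equations in the prescribed eigenvalues. The difficulty is that the perturbation parameter is one of its unknowns, so the equations themselves must force it to be small. In Section~\ref{sec:constr} we arrange this through discrete choices in the trees around $u$ and $v$. The last step, from cospectrality to PGST, uses a transcendental potential at $u$ and $v$, following~\cite{KLYinv,EKL}.

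\section{Preliminaries}

\subsection{Cospectral nodes}

We write $e_x$ for standard basis vectors, and $W(M,y)$ for the span of $y,My,M^2y,\dots$. The nodes $u,v$ are \emph{cospectral} for $H$ if $(H^j)_{u,u}=(H^j)_{v,v}$ for all $j$. Equivalently, deleting $u$ and deleting $v$ leave the same characteristic polynomial. As in~\cite{EKL}, $P_\pm$ is the minimal polynomial of $H$ relative to $e_u\pm e_v$, and $\Tr P_\pm$ is the sum of its roots.

Let $V'=V(G)\setminus\{u,v\}$ and let $H'$ be the restriction of $H$ to $V'$. Let $a,b\in\R^{V'}$ be the indicator vectors of the neighbors of $u$ and of $v$, and put $W_\pm=W(H',a\pm b)$. Our goal will always be to choose the potential on $V'$ so that
\begin{equation}\label{eq:goal}
a-b\perp W_+ .
\end{equation}
This says that $a^T(z-H')^{-1}a=b^T(z-H')^{-1}b$. If also $Q(u)=Q(v)=Q_0$, then the Schur complement of $z-H$ on $\{u,v\}$ has equal diagonal entries, so $u$ and $v$ are cospectral (compare~\cite{KSSW}). Diagonalizing this $2\times2$ matrix gives
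\[
\tfrac12(e_u\pm e_v)^T(z-H)^{-1}(e_u\pm e_v)=\frac1{R_\pm(z)-Q_0},\qquad
R_\pm(z)=z\mp A_{u,v}-\tfrac12(a\pm b)^T(z-H')^{-1}(a\pm b).
\]
Hence $P_\pm$ is the monic numerator of $R_\pm-Q_0$, and
\begin{equation}\label{eq:degtr}
\deg P_\pm=1+\dim W_\pm,\qquad \Tr P_\pm=Q_0\pm A_{u,v}+\Tr(H'|_{W_\pm}).
\end{equation}
Also $R_+\ne R_-$, because $(H^j)_{u,v}>0$ for $j=\operatorname{dist}(u,v)$.

\subsection{Pretty good state transfer}

We use the following consequence of Kronecker's theorem, in the form given in~\cite[Section 2]{EKL}.

\begin{lemma}[\cite{BCGS}]\label{lem:kron}
Let $\lambda_i$ be the roots of $P_+$ and $\lambda'_j$ those of $P_-$. There is PGST between $u$ and $v$ if and only if $u,v$ are cospectral, $P_+$ and $P_-$ have no common root, and $\sum m_j$ is even for all integers $n_i,m_j$ satisfying
\begin{equation}\label{eq:rel}
\sum n_i\lambda_i+\sum m_j\lambda'_j=0,\qquad \sum n_i+\sum m_j=0.
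\end{equation}
\end{lemma}

The statements about equal degrees and traces in the next lemma come from~\cite{EKL}. We add a criterion that requires no knowledge of $P_-$.

\begin{lemma}\label{lem:pgst}
Assume \eqref{eq:goal}, and let $Q(u)=Q(v)=Q_0$ be transcendental over the field $\F$ generated by the entries of $H'$. If there is no PGST between $u$ and $v$, then $P_+$ and $P_-$ have equal traces and equal degrees, and this degree is not a power of two.
\end{lemma}

\begin{proof}
Each $P_\pm$ is linear in $Q_0$ with coprime coefficients in $\F[z]$, so it is irreducible over $\F(Q_0)$. A common root would be a zero of $R_+-R_-$, and then $Q_0$ would be algebraic over $\F$. So by Lemma~\ref{lem:kron} there is a relation \eqref{eq:rel} with $\sum m_j$ odd.

Let $\mathcal G$ be the Galois group of $P_+P_-$ over $\F(Q_0)$. Give the splitting field a non-archimedean absolute value that is trivial on $\F$ and has $|Q_0|>1$. Gauss's lemma gives $\prod_i\max(1,|\lambda_i|)=|Q_0|$, and $\sum\lambda_i\in Q_0+\F$. Hence one root $\lambda_0$ satisfies $|\lambda_0-Q_0|\le1$, and all the others have absolute value at most $1$. Define $\lambda'_0$ in the same way.

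Join $\lambda_i$ to $\lambda'_j$ if some element of $\mathcal G$ maps $(\lambda_i,\lambda'_j)$ to $(\lambda_0,\lambda'_0)$. Applying that element to \eqref{eq:rel} gives $|(n_i+m_j)Q_0|\le1$, so $n_i=-m_j$. This bipartite graph has no isolated vertices, and $\mathcal G$ permutes its components transitively. Say each component contains $s_\pm$ roots of $P_\pm$. The $n_i$ are constant on components, so $\sum n_i=s_+n$ and $\sum m_j=-s_-n$ for some integer $n$. Thus $n$ is odd, and $s_+=s_-$ is odd. In particular the degrees are equal. Averaging \eqref{eq:rel} over $\mathcal G$ now shows that the traces are equal.

If the degree is a power of two, then $s_\pm=1$. In that case $\lambda_0$ and $\lambda'_0$ have the same stabilizer. Since $Q_0=R_+(\lambda_0)=R_-(\lambda'_0)$, we get $\F(\lambda_0)=\F(\lambda'_0)$, so $\lambda'_0$ is a fractional linear function of $\lambda_0$ over $\F$. As $|\lambda_0|>1\ge|\lambda'_0-\lambda_0|$, this function is a translation. Equality of traces makes it the identity, and then $P_+$ and $P_-$ share a root, a contradiction.
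\end{proof}

\section{Diagonal perturbation}\label{sec:perturb}

In this section and in Section~\ref{sec:tree}, $G,u,v$ are as in Theorem~\ref{thm:main}. The hypothesis forces $D\ge C\log D$. By taking $C$ large we may therefore assume that $D$ is large in terms of $\Delta$, and that the pair is $\rho$-tree-like, where
\[
K=D^5,\qquad \ell=\lceil17\log_2K\rceil,\qquad \rho=\ell+4 .
\]
Implied constants depend only on $\Delta$, and norms are sup norms unless stated otherwise. A quantity is \emph{moderate} if its size is at most $\exp(O(D^4))$.

The \emph{depth} $|x|$ of a node is its distance from $\{u,v\}$. A \emph{geodesic to $x$} is a shortest path from $\{u,v\}$ to $x$. The nodes of $V'$ preceding $x$ on such paths are its \emph{ancestors}, and those of depth $|x|-1$ are its \emph{parents}. The \emph{core} consists of the nodes with $1\le|x|\le\rho$.

\subsection{Prescribing the eigenvalues}

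Put $\Omega=(100\Delta D)^D$. The eigenvalues will be indexed by a set $\CC\subset\Z$ of \emph{colors} of three kinds.
\begin{itemize}
\item The \emph{large} colors are $2j\Omega+e$ and $(2j+1)\Omega+e$, for $1\le j\le D$ and $e\in\{0,1\}$. The two colors with the same $j$ and $e$ are \emph{partners}.
\item The \emph{negative} colors form the smallest set that contains $-c$ for every large $c$, and contains $\lceil c/2\rceil$ along with each of its elements $c<-1$.
\item The \emph{small} colors are $0,1,\dots,N+\ell$.
\end{itemize}
There are $O(D^2\log D)$ colors of the first two kinds, so we can choose $N\in[K^2,4K^2]$ such that $|\CC|+1$ is a power of two. All colors lie in $[-3D\Omega,3D\Omega]$. Define $\mu^0\in\R^\CC$ by $\mu^0_c=c$.

Given parameters $\mu\in\R^\CC$ and $\eps$, consider the following equations in the unknowns $q_x\in\R$ and $f_x\in\R^\CC$, for $x\in V'$:
\begin{equation}\label{eq:system}
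(\mu_c-q_x)f_x(c)=\sum_{y\in V',\ y\sim x}\eps^{1+|y|-|x|}f_y(c)\quad(c\in\CC),\qquad \sum_{c}f_x(c)=a_x+b_x .
\end{equation}
For $\eps\ne0$, set $Q(x)=q_x/\eps$ and $\varphi_c(x)=\eps^{|x|-1}f_x(c)$. Then \eqref{eq:system} says that
\begin{equation}\label{eq:eigen}
H'\varphi_c=(\mu_c/\eps)\varphi_c,\qquad \sum_c\varphi_c=a+b .
\end{equation}
So \eqref{eq:goal} holds as soon as the \emph{defect}
\[
\delta=\sum_{x}(a_x-b_x)f_x\in\R^\CC
\]
vanishes. The coordinates of $\delta$ sum to zero, because $\deg u=\deg v$.

A coloring $\kappa$ of the core by $\CC$ is \emph{admissible} if it satisfies two conditions. First, all geodesics to a given core node carry the same sequence of colors, and this sequence has no repetition. Second, for a node of depth $\rho$ the sequence contains either no large color, or exactly two, which are partners.

\begin{lemma}\label{lem:solve}
For each admissible coloring $\kappa$, the system \eqref{eq:system} has a solution that is analytic in $(\mu,\eps)$ and moderate on a complex polydisc of radius $\exp(-O(D^3\log D))$ about $(\mu^0,0)$. It is real for real parameters. For each core node $x$ we have $f_x(\kappa(x))\ne0$ throughout the polydisc, and $q_x=\mu_{\kappa(x)}$ when $\eps=0$.
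\end{lemma}

\begin{proof}
For $f\in\R^\CC$ write $\hat f(z)=\sum_cf(c)/(z-\mu_c)$. At $\eps=0$ the equations at $x$ become
\begin{equation}\label{eq:zero}
(z-q_x)\hat f_x(z)=g_x(z),\qquad\text{where}\quad g_x=a_x+b_x+\sum_{y\text{ parent of }x}\hat f_y .
\end{equation}
We solve them at $\mu=\mu^0$ in order of depth. By induction, $g_x$ is the sum over geodesics to $x$ of the products $\prod_y(z-q_y)^{-1}$, where $y$ runs over the interior nodes of the geodesic. We must choose $q_x$ so that $g_x/(z-q_x)$ has only simple poles, all at colors. Let $c_x$ be a color nearest to $q_x$, and let $\chi_x$ be the value of $(z-c_x)\hat f_x(z)$ at $z=q_x$. We will also ensure that
\begin{equation}\label{eq:chi}
|\chi_x|\ge\tfrac12(6D\Omega)^{-D}.
\end{equation}
In the core we take $q_x=\kappa(x)$. Both requirements follow from admissibility, and $\chi_x=f_x(\kappa(x))$.

If $|x|=j>\rho$, put $\nu=2j\Omega$. We choose $q_x$ in $I=[\nu,\nu+1]$, having made the corresponding choices at smaller depths. Call a geodesic to $x$ \emph{resonant} if it carries the color $\nu$ or $\nu+1$. Let $z\in I$. Apart from such a color, every $q_y$ on a geodesic satisfies $\Omega/2\le|z-q_y|\le6D\Omega$, and it exceeds $z$ only if it is a large color in the core. On a non-resonant geodesic the colors exceeding $z$ occur as a pair of partners or not at all. On a resonant one, the partner of the resonant color exceeds $z$ and there is no other large color. Therefore
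\[
g_x(z)=m_*(z)-\frac{m_0(z)}{z-\nu}-\frac{m_1(z)}{z-\nu-1}.
\]
Here $m_*,m_0,m_1$ are sums of at most $\Delta^D$ terms, each positive on $I$ with logarithmic derivative at most $2D/\Omega$ in absolute value. The terms of $m_*$ have $j-1$ factors, and those of $m_0,m_1$ have $j-2$.

Let $h=(z-\nu)(z-\nu-1)g_x$. If no geodesic is resonant, take $q_x=\nu$. Then $h(q_x)=0$ and $|h'(q_x)|=m_*(\nu)\ge(6D\Omega)^{-D}$. Otherwise $m=m_0+m_1\ge(6D\Omega)^{-(j-2)}$, so
\[
m_*/m\le\Delta^D(2/\Omega)^{j-1}(6D\Omega)^{j-2}\le(12\Delta D)^D/\Omega\le1/8 .
\]
It follows that $h'\le-m/2$ on $I$. Since $h(\nu)=m_0(\nu)\ge0$ and $h(\nu+1)=-m_1(\nu+1)\le0$, we can take $q_x$ to be the zero of $h$ in $I$. In both cases
\[
\hat f_x=\frac{h(z)}{(z-q_x)(z-\nu)(z-\nu-1)}
\]
has only simple poles at colors, and $|\chi_x|\ge|h'(q_x)|$ gives \eqref{eq:chi}.

All colors other than $c_x$ are at distance at least $1/2$ from $q_x$. So for $|x|\ge2$, \eqref{eq:system} bounds $\|f_x\|_1$ by four times the sum of $\|f_y\|_1$ over the parents of $x$. Hence $\|f_x\|_1\le2(4\Delta)^D$.

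The Jacobian of \eqref{eq:system} in the unknowns at this solution is block triangular with respect to depth. Its diagonal block at $x$ is
\[
(\dot f,\dot q)\longmapsto\Big(\big((c-q_x)\dot f(c)-f_x(c)\dot q\big)_{c\in\CC},\ \sum_c\dot f(c)\Big).
\]
Eliminating $\dot f(c)$ for $c\ne c_x$ leaves a $2\times2$ system with determinant
\[
f_x(c_x)+(q_x-c_x)\sum_{c\ne c_x}\frac{f_x(c)}{q_x-c}=\chi_x .
\]
So the inverse of each diagonal block has norm $\exp(O(D^2\log D))$. There are at most $D$ depths, and the remaining part of the Jacobian has norm at most $\Delta$. The full inverse therefore has norm $\exp(O(D^3\log D))$, and Lemma~\ref{lem:ift} in the Appendix gives the analytic solution.

By \eqref{eq:chi}, $f_x(\kappa(x))$ stays nonzero in the core if we shrink the radius suitably. At $\eps=0$, the choice $q_x=\mu_{\kappa(x)}$ solves \eqref{eq:zero} in the core for every $\mu$ near $\mu^0$. By local uniqueness it agrees with our solution.
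\end{proof}

\subsection{Expanding the defect}

The ball of radius $\rho$ about $\{u,v\}$ is isomorphic to the corresponding ball about two nodes of the $k$-regular tree. So it has an involution swapping $u$ and $v$, which we call the \emph{mirror}. Choose two neighbors of $u$ that do not lie on a path from $u$ to $v$ in the ball. Each is the root of a complete $(k-1)$-ary tree that forms a component of the core. We call these trees the \emph{$\sigma$-branch} and the \emph{$\tau$-branch}. In these branches and their mirror images, all nodes of depth $i\le\ell$ receive the \emph{trunk colors}
\[
\sigma_i=i-1\qquad\text{and}\qquad\tau_i=N+i,
\]
respectively. We also write $\sigma$ and $\tau$ for these two sets of colors.

A \emph{site} is a node of depth $\ell$ in one of the two branches. Each branch has at least $K^{17}/2$ sites. A \emph{move} consists of a branch and a list $(c_1;c,c')$ or $(c_1,c_2;c,c')$ of distinct colors. None of them may be a trunk color of that branch, and at most one may be large. To perform the move at a site, choose a descending path starting at a child of the site. Color it $c_1,c$, and color its mirror image $c_1,c'$. For the second type of move, use $c_1,c_2,c$ and $c_1,c_2,c'$. The \emph{negative} of a move is obtained by swapping $c$ and $c'$.

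A \emph{scheme} is a list of moves, written as a sum and performed at distinct sites. We complete it to a coloring of the core in order of depth. A node of depth $\rho$ with an ancestor of large color receives the partner of that color. Every other uncolored node receives the least nonnegative integer not used by its ancestors. The resulting coloring is admissible, and it is mirror symmetric up to depth $\ell+1$.

For a color $c$, define a linear map on vectors that vanish at $c$ by
\[
L_ce_d=\frac{e_d-e_c}{(\mu_d-\mu_c)^2}\qquad(d\ne c).
\]
Put $L_\sigma=L_{\sigma_1}\cdots L_{\sigma_\ell}$ and $L_\tau=L_{\tau_1}\cdots L_{\tau_\ell}$.

\begin{lemma}\label{lem:expand}
The defect of a scheme has the form
\[
\delta(\mu,\eps)=2\eps^{2\ell+2}\big(\Gamma_0(\mu)+\eps^2\Gamma_1(\mu)+\eps^4\Gamma_2(\mu,\eps)\big).
\]
The $\Gamma_i$ and their first two derivatives are moderate on the polydisc of half the radius in Lemma~\ref{lem:solve}. The pair $(\Gamma_0,\Gamma_1)$ is a sum of contributions, each depending on one move only, and opposite moves make opposite contributions. In the $\tau$-branch,
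\begin{itemize}
\item $(c_1;c,c')$ contributes $\frac12L_\tau L_{c_1}(e_c-e_{c'})$ to $\Gamma_0$;
\item $(c_1,c_2;c,c')$ contributes $0$ to $\Gamma_0$ and $\frac12L_\tau L_{c_1}L_{c_2}(e_c-e_{c'})$ to $\Gamma_1$.
\end{itemize}
The same holds in the $\sigma$-branch with $L_\sigma$.
\end{lemma}

\begin{proof}
In \eqref{eq:system}, $f_y$ enters the equations of each parent of $y$ with coefficient $\eps^2$. Replace this coefficient by an independent variable $t_y$. The diagonal blocks of the Jacobian are invertible. So the system, and any closed subsystem, has a unique formal power series solution in $\eps$ and the $t_y$ with the given constant term.

If $t_y=0$ for all $y$ of depth $j$, the equations at depths less than $j$ form a closed subsystem. Thus a monomial of $\delta$ that involves a variable of depth $\rho+1$ also involves one of each depth $2,\dots,\rho$. Working modulo $\eps^{2\rho}$, we may therefore discard everything outside the core. The system then splits over the components of the core. By mirror symmetry, only the two branches and their images contribute to $\delta$.

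In one of these four trees, setting $t_y=0$ separates $y$ and its descendants from the equations of the other nodes. Consider a monomial in $f_x$, where $x$ is the root. The nodes occurring in it, together with $x$, must form a subtree. Its coefficient depends only on that colored subtree and on the exponents. Monomials with no node of depth at least $\ell+2$ therefore cancel against their mirror images.

A remaining monomial of degree at most $\ell+2$ consists of the $\ell+1$ variables on a path to depth $\ell+2$, and at most one further variable. The path passes through one site, or its image. The further variable belongs either to a node below that site or to a node with a trunk color. Since the trees are regular, the total from a site and its image depends only on the move performed there. It is zero if there is no move, and changes sign when the two sides are swapped. This proves the form of the expansion and the additivity. The bounds follow from Lemma~\ref{lem:solve} and Cauchy's estimates, since $\ell=O(\log D)$.

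It remains to show that, for a descending path $x_1,\dots,x_m$ from the root with colors $d_1,\dots,d_m$, the coefficient of $t_{x_2}\cdots t_{x_m}$ in $f_{x_1}$ is $L_{d_1}\cdots L_{d_{m-1}}e_{d_m}$. Let $w_i$ and $\theta_i$ be the coefficients of $t_{x_{i+1}}\cdots t_{x_m}$ in $f_{x_i}$ and $q_{x_i}$. Let $\Pi_i=\prod_{j\le i}(z-\mu_{d_j})$, so that $\hat f_{x_i}$ has constant term $1/\Pi_i$. Fix $i<m$ and set all variables other than $t_{x_{i+1}},\dots,t_{x_m}$ to zero. Then the parent term in the equation at $x_i$ is constant, and $f_{x_i},q_{x_i}$ are constant modulo $t_{x_{i+1}}$. Hence
\[
(z-\mu_{d_i})\hat w_i=\hat w_{i+1}+\theta_i/\Pi_i .
\]
For $h_i=\Pi_{i-1}\hat w_i$ this reads $(z-\mu_{d_i})^2h_i=h_{i+1}+\theta_i$, and $h_m=\hat e_{d_m}$. Suppose $h_{i+1}=\hat\xi$ with $\xi$ supported on $d_{i+1},\dots,d_m$. Since $h_i$ has only simple poles, $\theta_i=-h_{i+1}(\mu_{d_i})$. The identity
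\[
\frac1{(z-s)^2}\Big(\frac1{z-r}-\frac1{s-r}\Big)=\frac1{(r-s)^2}\Big(\frac1{z-r}-\frac1{z-s}\Big)
\]
then gives $h_i=\widehat{L_{d_i}\xi}$. Downward induction on $i$ finishes the proof.
\end{proof}

Neither branch controls its own trunk colors, which is why we use two. Define
\begin{align*}
\X&=\Big\{\xi\in\R^\CC:\ \xi\text{ vanishes on }\tau,\ \sum\xi(c)=0\Big\},\\
\X'&=\Big\{\xi'\in\R^\CC:\ \xi'\text{ is supported on }\{N-1,N\}\cup\tau,\ \sum\xi'(c)=\sum c\,\xi'(c)=0\Big\}.
\end{align*}
The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:psi}
At $\mu=\mu^0$, the map $\Psi(\xi,\xi')=L_\tau\xi+L_\sigma\xi'$ is an isomorphism from $\X\times\X'$ onto the vectors in $\R^\CC$ with coordinate sum zero. Its inverse has moderate norm.
\end{lemma}

For a scheme $\Lambda$, write $\Psi^{-1}\Gamma_1(\mu^0)=(\xi,\xi')$ and define $\beta(\Lambda)=\sum_cc\,\xi(c)$. This is additive in $\Lambda$, and it is moderate for a single move.

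\section{Constructions}\label{sec:constr}

\subsection{Tree-like pairs}\label{sec:tree}

Fix a branch and distinct colors $c,d$ that are not trunk colors of that branch and are not both large. Let $o$ be the least nonnegative integer different from $c$, $d$ and these trunk colors. Define the \emph{bracket}
\[
[c,d]=(c;d,o)+(d;o,c)+(o;d,c).
\]
Since $L_ce_d=-L_de_c$, its contribution to $\Gamma_0$ is $L_\tau$ or $L_\sigma$ applied to
\[
L_ce_d=\nabla_\mu\,\frac1{\mu_c-\mu_d}.
\]
We call $1/(\mu_c-\mu_d)$ the \emph{energy} of the bracket. Our schemes will be integer combinations of brackets and of the move $\Theta_0=(0,1;3,2)$ in the $\tau$-branch, to which we assign energy zero. If $E_\tau$ and $E_\sigma$ are the total energies in the two branches, then
\begin{equation}\label{eq:gamma0}
\Gamma_0=L_\tau\nabla E_\tau+L_\sigma\nabla E_\sigma .
\end{equation}
At $\mu^0$ we have $L_1(e_3-e_2)=\frac14e_3-e_2+\frac34e_1$. So Lemma~\ref{lem:expand} gives $\beta(\Theta_0)=\frac12(\frac1{12}-\frac12+\frac34)=\frac16$.

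Let $M_\tau,M_\sigma$ be the Hessians of $E_\tau,E_\sigma$ at $\mu^0$. For $\omega\in\R^\CC$ with $\omega_0=\omega_1=0$, define $J\omega\in\R^{\CC\setminus\{0,1\}}$ by
\[
(J\omega)_c=(M_\tau\omega)_c\quad(c\notin\tau),\qquad (J\omega)_c=(M_\sigma\omega)_c\quad(c\in\tau).
\]
Finally, let $\eta=\prod_{p\le K}p^{-1}$, the product being over primes. By Chebyshev's estimate, $\log(1/\eta)$ is at least a constant times $K=D^5$. So the product of $\eta$ with any moderate quantity tends to zero as $D\to\infty$.

\begin{lemma}\label{lem:scheme}
There is a scheme $\Lambda$ with $O(K^{16})$ moves, in which every color appears, with the following properties.
\begin{enumerate}
\item The vector $\xi_0=\nabla E_\tau(\mu^0)$ satisfies $\|\xi_0\|_1\le2\eta$ and $\sum_cc\,\xi_0(c)=\eta$.
\item $\nabla E_\sigma(\mu^0)=0$, and the image of $M_\sigma$ lies in $\X'$.
\item $\beta(\Lambda)\le-1/6$.
\item $J$ has a moderate inverse.
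\end{enumerate}
\end{lemma}

\begin{proof}
\emph{A very small gradient.} We begin in the $\tau$-branch. For primes $p\le K$ and $0\le c\le K^2-p$, put
\[
\Theta_{p,c}=p^2[c,c+p]-\sum_{i=0}^{p-1}[c+i,c+i+1].
\]
There are at most $K^3$ such schemes, and the energy of each has gradient zero at $\mu^0$. Let $S_p=1+z+\dots+z^{p-1}$ and
\[
w(z)=\sum_cw_cz^c=\prod_{p\le K}\frac{S_p(z)}{p^2}.
\]
Then $w_c\ge0$, $\sum w_c=\eta$ and $\deg w<K^2$. Choose integers $\alpha_p$ with $\sum\alpha_pp^{-2}=\prod p^{-2}$. Let $\theta_{p,c}$ be the fractional part of the coefficient of $z^c$ in $\alpha_pp^{-2}\prod_{p'\ne p}S_{p'}$. Then $p^2\theta_{p,c}\in\Z$ and $w-\sum\theta_{p,c}z^cS_p\in\Z[z]$. Consequently, after collecting terms,
\[
\Lambda_0=\sum_cw_c[c,c+1]+\sum_{p,c}\theta_{p,c}\Theta_{p,c}
\]
is an \emph{integer} combination of brackets, with $O(K^5)$ moves. Its energy has gradient $\sum w_c(e_{c+1}-e_c)$ at $\mu^0$, which satisfies (1). Everything added below has gradient zero at $\mu^0$.

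\emph{The sign of $\beta$.} Among the schemes $\pm\Theta_0$ and $\pm\Theta_{p,c}$, let $\Theta$ minimize $\beta$. Write $\beta(\Theta)=-\beta_*$, so that $\beta_*\ge1/6$. Each $\beta([c,c+1])$ is moderate and $\sum w_c=\eta$, so by linearity $\beta(\Lambda_0)\le(K^3+1)\beta_*$. Hence
\[
\Lambda_1=\Lambda_0+(K^3+2)\Theta
\]
has $\beta(\Lambda_1)\le-1/6$. It has $O(K^5)$ moves, and its energy involves only $\mu_0,\dots,\mu_N$.

\emph{A rigid frame.} Write each color $c\ne0,1$ as $c=2c'-c''$ with colors $c',c''$, as follows. For small $c$ take $c'=c-1$. For negative $c$ take $c'=\lceil c/2\rceil$, so that $c''\in\{0,1\}$. For large $c$ take $c'=0$. Sort the triple $c,c',c''$ as $c_1<c_2<c_3$ and form
\[
[c_2,c_1]+[c_3,c_2]+4[c_1,c_3].
\]
Place this in the $\sigma$-branch if $c\in\tau$, and in the $\tau$-branch otherwise. Its energy is
\[
\frac1{\mu_{c_2}-\mu_{c_1}}+\frac1{\mu_{c_3}-\mu_{c_2}}-\frac4{\mu_{c_3}-\mu_{c_1}}
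=\frac{(\mu_{c_1}-2\mu_{c_2}+\mu_{c_3})^2}{(\mu_{c_2}-\mu_{c_1})(\mu_{c_3}-\mu_{c_2})(\mu_{c_3}-\mu_{c_1})}.
\]
At $\mu^0$ the gradient vanishes, and the Hessian is the quadratic form
\begin{equation}\label{eq:form}
(\omega_c-2\omega_{c'}+\omega_{c''})^2/|c-c'|^3 .
\end{equation}
Let $\Lambda_2$ be the sum of these schemes over all $c\ne0,1$. Put $\Lambda=\Lambda_1\pm K^{14}\Lambda_2$, without cancelling any moves, where the sign is chosen so that $\pm\beta(\Lambda_2)\le0$. Then $\Lambda$ has $O(K^{16})$ moves, uses every color, and satisfies (1)--(3).

For (4), note that $E_\tau$ does not involve the variables indexed by $\tau$. So $J$ is block triangular with moderate entries. Its diagonal blocks are $M_\tau$ restricted to $\CC\setminus(\tau\cup\{0,1\})$, and $M_\sigma$ restricted to $\tau$. If $\omega_0=\omega_1=0$, then
\[
\sum_{c=0}^N\omega_c^2\le N^4\sum_{c=2}^N(\omega_c-2\omega_{c-1}+\omega_{c-2})^2 .
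\]
Thus the Hessian form of $\Lambda_1$ is bounded in absolute value by $O(K^{13})$ times the sum of \eqref{eq:form} over $2\le c\le N$. It follows that each diagonal block, up to sign, dominates the sum of the forms \eqref{eq:form} from its own branch. In each block we can recover $\omega$ recursively from the differences $\omega_c-2\omega_{c'}+\omega_{c''}$, losing a factor $O(D\Omega)$. Since also $|c-c'|\le3D\Omega$, both blocks are definite and have moderate inverses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are enough sites to perform the scheme of Lemma~\ref{lem:scheme}. Write $\beta=\beta(\Lambda)$. Take $\mu=\mu^0+\omega$ with $\omega_0=\omega_1=0$, take $\eps=\sqrt t>0$, and put
\[
(\xi,\xi')=\Psi^{-1}\big(\delta(\mu,\eps)/(2t^{\ell+1})\big).
\]
Translation invariance of $E_\tau$ shows that $\xi_0$ and $M_\tau\omega$ lie in $\X$. By Lemmas~\ref{lem:expand}, \ref{lem:psi} and~\ref{lem:scheme}, together with \eqref{eq:gamma0},
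\[
(\xi,\xi')=(\xi_0+M_\tau\omega,\ M_\sigma\omega)+t\,\Psi^{-1}\Gamma_1(\mu^0)+\text{error},
\]
where the error is at most a moderate multiple of $(\eta+t+\|\omega\|)^2$. The term arising from the derivative of $L_\tau$ is part of the error, because that derivative is applied to $\xi_0$.

Let $\Xi\in\R^{\CC\setminus\{0,1\}}$ have coordinates $\xi(c)$ for $c\notin\tau$ and $\xi'(c)$ for $c\in\tau$, and let $\Phi=\sum_cc\,\xi(c)$. By the definitions of $\X$ and $\X'$, the defect vanishes if $\Xi=0$ and $\Phi=0$. The gradient of $E_\tau$ is homogeneous of degree $-2$, so $M_\tau\mu^0=-2\xi_0$. Hence $|\sum_cc\,(M_\tau\omega)_c|\le4\eta\|\omega\|$. There is therefore a moderate $B\ge\max(1,\|J^{-1}\|)$ such that
\begin{align*}
\|\Xi-J\omega\|&\le B(\eta+t)+B(\eta+t+\|\omega\|)^2,\\
|\Phi-\eta-\beta t|&\le B(\eta+t+\|\omega\|)^2 .
\end{align*}

Consider the box
\[
\|\omega\|\le14B^2\eta,\qquad \frac{\eta}{2|\beta|}\le t\le\frac{2\eta}{|\beta|}.
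\]
On it $t\le12\eta$. For large $D$ it lies in the region where the estimates hold, and $B(\eta+t+\|\omega\|)^2\le\eta/2$ there. Since $\beta<0$, the continuous map
\[
(\omega,t)\longmapsto(\omega-J^{-1}\Xi,\ t-\Phi/\beta)
\]
sends the box into itself. By Brouwer's theorem it has a fixed point, and there $\delta=0$.

The resulting real potential on $V'$ satisfies \eqref{eq:goal}. Every color appears in the core, so by Lemma~\ref{lem:solve} every $\varphi_c$ in \eqref{eq:eigen} is nonzero. The $\mu_c$ are distinct, so $\dim W_+=|\CC|$. By \eqref{eq:degtr}, $\deg P_+=|\CC|+1$ is a power of two. Lemma~\ref{lem:pgst} now gives PGST for all but countably many choices of $Q(u)=Q(v)$.
\end{proof}

\subsection{Dense random graphs}

In a dense graph two prescribed eigenvalues $\pm T$ suffice. The task is again to force the remaining equation to have a large solution $T$.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
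Necessity was shown in the introduction. Given $u,v$, split $V'$ into the sets $X,Y,Z,R$ of nodes adjacent to $u$ only, to $v$ only, to both, and to neither. Below, $\gamma$ denotes various positive constants depending on $p$. With probability tending to one, all four sets have at least $\gamma n$ nodes for every pair $u,v$. Fix a pair and condition on the edges at $u$ and $v$, assuming these size bounds and $|X|=|Y|$. Each further random event that we use fails with probability $O(n^{-3})$, so a union bound over pairs will finish the proof.

Let $A'$ be the adjacency matrix on $V'$, and write $A'=p\one\one^T+\tilde A$. We may assume that $\tilde A$ has spectral norm $O(\sqrt n)$; see~\cite[Section 2.3]{Tao}. Put $L=X\cup Y\cup Z$, $y=a+b$, $d=a-b$ and $g=A'y$. We may also assume that $g>0$ on $R$, so in particular $G$ is connected. Products of vectors are taken coordinatewise.

\emph{The equations.} We seek $T>0$ and a vector $h$ with
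\[
H'y=h,\qquad H'h=T^2y,\qquad \langle d,h\rangle=0 .
\]
Since $\langle d,y\rangle=0$, these imply \eqref{eq:goal}. On $R$, the first two equations hold with $h=g$ and $Q=-(A'h)/h$. On $L$ they hold with $Q=(h-g)/y$, provided that
\[
h^2-gh+y\,(A'h)=T^2y^2 .
\]
Divide by $T^2$, and regard $h/T$ on $L$ as the unknown and $n/T$ as the parameter. For any sign vector $s\in\{\pm1\}^L$, extended by zero to $R$, Lemma~\ref{lem:ift} applies at $(sy,0)$ with an absolute constant $B$. When $T/n$ is large it gives a solution with
\[
h=Tsy+h_0+h_1/T+O(n^3/T^2)\quad\text{on }L.
\]
Set $h_0=g$ on $R$. Comparing coefficients on $L$ gives
\[
h_0=\tfrac12\big(g-s\,A'(sy)\big),\qquad h_1=\frac{s}{2y}\big(gh_0-h_0^2-y\,(A'h_0)\big).
\]
If $\langle d,s\rangle=0$, then
\begin{equation}\label{eq:dense}
\langle d,h\rangle=K_0+K_1/T+O(n^4/T^2),\qquad K_0=\langle d,h_0\rangle,\quad K_1=\tfrac12\langle ds,\ gh_0-h_0^2-A'h_0\rangle .
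\end{equation}
We will choose $s$ so that $0<K_0\le4\sqrt n$ and $K_1\le-\gamma n^{5/2}$.

\emph{The signs on $X\cup Y$.} Let $r=A'\one_R$. Let $X^+$ consist of $\lfloor|X|/2\rfloor$ nodes of $X$ with the largest values of $r$. Let $Y^+$ consist of equally many nodes of $Y$ with the smallest values. Denote their complements in $X$ and $Y$ by $X^-$ and $Y^-$, and put $s=\pm1$ on $X^\pm\cup Y^\pm$. Then $\langle d,s\rangle=0$. The values of $r$ on $X\cup Y$ are independent binomials. By the central limit theorem and Chernoff's bound, in each of $X$ and $Y$ at least $\gamma n$ of them exceed the mean by $\sqrt n$, and at least $\gamma n$ fall short of it by $\sqrt n$. Hence
\[
\langle ds,r\rangle\ge\gamma n^{3/2}.
\]
If $A'$ is replaced by $p\one\one^T$, both $K_0$ and $K_1$ vanish, whatever the signs on $Z$. Indeed, exchanging $X^\pm$ with $Y^\pm$ then negates $d$ and preserves everything else.

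\emph{The signs on $Z$.} The choices so far are independent of the edges inside $L$. By Hoeffding's inequality, $|\one_U^T\tilde A\one_{U'}|\le n\log n$ for $U,U'\in\{X^\pm,Y^\pm,Z\}$. So $K_0=O(n\log n)$ if $s=1$ on $Z$. Changing the sign at $w\in Z$ to $-1$ adds $2(A'(ds))_w$ to $K_0$. The variables $(A'(ds))_w$, $w\in Z$, are independent, with mean zero and variance of order $n$. As before, at least $\gamma n$ of them lie in each of the intervals $\pm[\sqrt n,2\sqrt n]$. Changing the signs on a suitable set $Z^-$ of $O(\sqrt n\log n)$ nodes therefore gives $0<K_0\le4\sqrt n$. Put $Z^+=Z\setminus Z^-$. The bound on the spectral norm now gives
\[
\one_U^T\tilde A\one_{U'}=O(n^{1.3})\qquad\text{for }U,U'\in\{X^\pm,Y^\pm,Z^\pm\}.
\]

\emph{The size of $K_1$.} Use $\langle ds,A'h_0\rangle=\langle A'(ds),h_0\rangle$. Then $K_1$ is $-\frac12\sum_{w\in R}(A'(ds))_w(A'y)_w$ plus a linear combination, with bounded coefficients, of the sums $\sum_{w\in U}(A'\one_{U'})_w(A'\one_{U''})_w$, where $U,U',U''$ range over the six classes above. Expand in powers of $\tilde A$. The part of degree zero vanishes, and the quadratic part is $O(n^2)$. The linear part is $O(n^{2.3})$ apart from the sum over $R$. Since $\langle\one,ds\rangle=0$, we obtain
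\[
K_1=-\tfrac p2\langle\one,y\rangle\langle ds,r\rangle+O(n^{2.3})\le-\gamma n^{5/2}.
\]
Let $T_0=-K_1/K_0\ge\gamma n^2$. On $[T_0/2,2T_0]$ the error in \eqref{eq:dense} is $O(K_0^2/n)=o(K_0)$, while the main terms pass from $-K_0$ to $K_0/2$. So $\langle d,h\rangle=0$ for some $T$ in this interval, and \eqref{eq:goal} holds.

\emph{State transfer.} The space $W_+$ has basis $y,h$, and $H'$ has trace zero on it. Choose $Q(u)=Q(v)$ as in Lemma~\ref{lem:pgst}, and suppose that PGST fails. By \eqref{eq:degtr}, $W_-$ has dimension two and $H'^2d=2A_{u,v}H'd+\lambda d$ for some $\lambda$. Add $H'^2y=T^2y$, and use $Q=Ts+O(n)$ on $L$. We find that $H'^2a$ is constant on $Y$ up to an error $O(T)$. But for $x\in Y$,
\[
(H'^2a)_x=T\sum_{w\in V',\ w\sim x}a_w(s_x+s_w)+O(n^2).
\]
The sum is at most zero for $x\in Y^-$. It is at least $\gamma n$ for some $x\in Y^+$, since there are at least $\gamma n^2$ edges between $X^+$ and $Y^+$. This is a contradiction.
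\end{proof}

\section{Examples, discussion, and further questions}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
Put $\rho=\lceil C\log D\rceil$. Suppose that no cycle of length at most $6\rho+3$ comes within distance $3\rho+1$ of $u$ or $v$. Then the balls of radius $3\rho+1$ about $u$ and about $v$ induce trees. If $\operatorname{dist}(u,v)\le2\rho+1$, the first of them contains all nodes within distance $\rho$ of $\{u,v\}$. Otherwise those nodes induce two disjoint trees. In either case the pair is $\rho$-tree-like, which proves (1).

With probability tending to one, a random $k$-regular graph is connected and has diameter $O(\log n)$~\cite{BF}. Then $\rho=O(\log\log n)$. For $j=O(\log\log n)$, the pairing model shows that the expected number of $j$-cycles is $O((k-1)^j)$; see~\cite{Wormald}. By Markov's inequality, with probability tending to one only $(\log n)^{O(1)}$ nodes lie within distance $3\rho+1$ of a cycle of length at most $6\rho+3$. This proves (2).
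\end{proof}

\begin{example}
The Ramanujan graphs of a fixed degree constructed in~\cite{LPS} have girth and diameter both of order $\log n$. So in all but finitely many of them, a potential induces PGST between any prescribed pair of nodes. For regular expanders of fixed degree in general, a girth equal to a large constant times $\log\log n$ already suffices.
\end{example}

\begin{example}\label{ex:sharp}
For every $\rho\ge1$ there is a tree with maximum degree three and fewer than $2^{\rho+4}$ nodes, containing a $\rho$-tree-like pair that no potential makes cospectral. Thus $\log D$ in Theorem~\ref{thm:main} cannot be replaced by a function of smaller order.

Let $G_0$ be the ball of radius $\rho+1$ about two adjacent nodes $u,v$ of the cubic tree, and let $n_0<2^{\rho+3}$ be its order. Form $G$ by joining a leaf $w$ of $G_0$ to an end $w'$ of a path $P$ with $n_0$ nodes. Fix any potential, and let $\phi(S)$ be the characteristic polynomial of $H$ restricted to $S$. For $x\in\{u,v\}$,
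\[
\phi(G\setminus x)=\phi(G_0\setminus x)\phi(P)-\phi(G_0\setminus\{x,w\})\phi(P\setminus w').
\]
The polynomials $\phi(P)$ and $\phi(P\setminus w')$ are coprime, and $\deg\phi(P)=n_0$. So cospectrality would force both $\phi(G_0\setminus\{x,w\})$ and $\phi(G_0\setminus x)$ to be the same for $x=u$ and $x=v$. By Jacobi's identity,
\[
\phi(G_0\setminus x)\phi(G_0\setminus w)-\phi(G_0)\phi(G_0\setminus\{x,w\})
\]
is the square of the $(x,w)$ cofactor of $z-H|_{G_0}$. That cofactor has degree $n_0-1-\operatorname{dist}(x,w)$. Since $\operatorname{dist}(u,w)\ne\operatorname{dist}(v,w)$, the nodes are not cospectral.
\end{example}

Corollary~\ref{cor:regular} leaves out the nodes close to short cycles. A cycle near $u$ creates a defect at a low order in $\eps$, where few nodes are available to cancel it. Does every pair of nodes in a random regular graph admit a potential inducing PGST? It is also natural to ask how small $p=p(n)$ may be in Theorem~\ref{thm:dense}.

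Our results are existence statements. The potentials are large, their values on $V'$ must satisfy \eqref{eq:goal} exactly, and Lemma~\ref{lem:kron} gives no bound on the waiting time. We do not know whether Theorem~\ref{thm:main} holds with a potential bounded in terms of $\Delta$ alone.

\section{Appendix}

We record the form of the implicit function theorem used above, and prove Lemma~\ref{lem:psi}.

\begin{lemma}\label{lem:ift}
Let $F:\C^m\times\C^{m'}\to\C^m$ be a polynomial map with real coefficients that vanishes at a real point $(w_0,\lambda_0)$, and let $J_0=D_wF(w_0,\lambda_0)$. Use sup norms. Suppose that $B\ge1$ bounds $\|J_0^{-1}\|$, and also the norms of the first two derivatives of $F$ on the unit ball about $(w_0,\lambda_0)$. Then for $\|\lambda-\lambda_0\|<1/(4B^4)$ the equation $F(w,\lambda)=0$ has a solution that is analytic in $\lambda$, is real for real $\lambda$, and satisfies $\|w-w_0\|\le2B^2\|\lambda-\lambda_0\|$.
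\end{lemma}

\begin{proof}
On the ball $\|w-w_0\|\le1/(2B^2)$, the map $w\mapsto w-J_0^{-1}F(w,\lambda)$ has Lipschitz constant at most $1/2$. It moves $w_0$ by at most $B^2\|\lambda-\lambda_0\|$, so it preserves the ball. Its iterates starting from $w_0$ are real polynomials in $\lambda$, and they converge uniformly to the required solution.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
We have $\dim\X+\dim\X'=(|\CC|-\ell-1)+\ell=|\CC|-1$, and every vector in the image of $\Psi$ has coordinate sum zero. So it suffices to show that a function $F:\CC\to\R$ orthogonal to the image is constant.

The transpose of $L_c$ sends $F$ to $(F(z)-F(c))/(z-c)^2$. Put $F_0=F$, $F_j=L_{\tau_j}^TF_{j-1}$ and $\pi_j(z)=\prod_{i\le j}(z-\tau_i)$. Unwinding the definition gives
\[
F(z)=\sum_{j=0}^{\ell-1}F_j(\tau_{j+1})\pi_j(z)^2+F_\ell(z)\pi_\ell(z)^2\qquad(z\in\CC),
\]
where the last term is read as zero on $\tau$. Orthogonality to $L_\tau\X$ says that $F_\ell$ is constant on $\CC\setminus\tau$. So $F$ agrees on $\CC$ with a polynomial in the span of $\pi_0^2,\dots,\pi_\ell^2$.

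Define $\tilde\pi_j$ in the same way from $\sigma$. Orthogonality to $L_\sigma\X'$ says that $L_\sigma^TF$ is affine on $\{N-1,N\}\cup\tau$. So on the set $S=\sigma\cup\{N-1,N\}\cup\tau$, the function $F$ agrees with a polynomial in the span of $\tilde\pi_0^2,\dots,\tilde\pi_\ell^2,z\tilde\pi_\ell^2$. Both polynomials have degree at most $2\ell+1$, and $|S|=2\ell+2$, so they are equal. If this polynomial is not constant, it has even degree $2j>0$. Comparing its two leading coefficients then gives $\tau_1+\dots+\tau_j=\sigma_1+\dots+\sigma_j$, which is false. Hence $F$ is constant.

For the bound, suppose that $\Psi(\xi,\xi')=\zeta$ with $\|\zeta\|\le1$. For $c\notin S$ we have $\xi(c)=\pi_\ell(c)^2\zeta(c)$, which is moderate. The remaining $O(\ell)$ coordinates of $(\xi,\xi')$ are the unique solution of a linear system with moderate right-hand side. The coefficients of this system involve only colors in $S$. They are rational, with numerators and a common denominator at most $N^{O(\ell^2)}$. Cramer's rule, applied to a nonsingular square subsystem, loses a factor $N^{O(\ell^3)}$, which is moderate.
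\end{proof}

\end{document}
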